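# Dido's problem for the convex hull of a space curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among plane arcs with given length and given ends, a circular arc encloses the greatest area with its chord. In space, the counterpart of this area is the surface area of the convex hull, and the usual isoperimetric argument fails because the curve may pass through the inside of its hull. We show that the plane circular arc is nevertheless optimal among all space arcs, provided the length is at most 1.097 times the chord. Viewing a polygonal arc along a side buried in the hull reveals a deformation under which the length is linear and the area is convex, and this allows buried sides to be eliminated. The nearly straight limit of the inequality determines the constant in the law of the iterated logarithm for the surface area of the convex hull of a three-dimensional random walk with drift.

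**Keywords:** Convex hull, Space curve, Surface area, Isoperimetric inequality, Random walk

## 1. Introduction

A bent wire, wrapped tightly in film, takes the shape of its convex hull. How large this hull can be, for a given length of wire, has been studied for several measures of size, including volume (Egerváry 1949; Tilli 2010), width (Ghomi 2018) and inradius (Ghomi & Wenk 2021). Our concern is the area of the film. Zalgaller (1996), surveying these problems, lists surface area among those whose expected answers are proved only under additional assumptions on the curve. If the curve lies on the surface of its hull, the surface can be cut along it into intrinsically flat pieces, to which the isoperimetric inequality applies (see also Ghomi 2019). A general curve, however, can take short cuts through the interior.

We remove this assumption in the version of the problem with fixed ends, which in the plane is Dido's problem. Consider any rectifiable arc in $\mathbb R^3$, of length $L$, whose ends are a distance $d$ apart, with $0<d<L$. Let $A$ be the surface area of its convex hull, both sides of a flat hull being counted. The circular arc with the same length and chord has radius $R$ and half-angle $\phi\in(0,\pi)$ given by
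$$
L=2R\phi,\qquad d=2R\sin\phi. \tag{1.1}
$$
Our first result is the inequality
$$
A\le 2R^2(\phi-\sin\phi\cos\phi)\qquad\text{whenever}\quad \phi+\sin\phi\le\sqrt2 . \tag{1.2}
$$
The condition holds in particular for $L\le1.097\,d$. The bound is twice the area of the circular segment, so the plane circular arc attains it. No convexity, symmetry or regularity is assumed of the competing arcs. We do not claim that the range in (1.2) is the largest possible, and we do not resolve Zalgaller's problems for closed curves and for free ends.

The range does contain all nearly straight arcs, and these govern the hull of a random walk with drift. Cygan *et al.* (2024) proved laws of the iterated logarithm for the intrinsic volumes of such hulls. They evaluated the constant for the area of a plane walk, but left undetermined the constant for the surface area in space. Our second result supplies it. Suppose the steps are independent and identically distributed in $\mathbb R^3$, with finite second moments and mean $\boldsymbol\mu\ne\mathbf 0$. Let $\sigma^2$ be the greatest variance of a step in a direction perpendicular to $\boldsymbol\mu$. Then the surface area $A_m$ of the hull of the first $m$ steps satisfies
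$$
\limsup_{m\to\infty}\frac{A_m}{\sqrt{m^3\log\log m}}=\sqrt{\frac23}\;|\boldsymbol\mu|\,\sigma\qquad\text{almost surely.} \tag{1.3}
$$

In outline, the geometric argument runs as follows. It is enough to treat polygonal arcs, and a balance of forces shows that no two sides of an optimal one differ in direction by more than a right angle. Suppose that some side is 'buried', that is, it passes through the interior of the hull. Seen end-on, this side is a point surrounded by the hull, and there is a point of the arc before it and a point after it which appear in exactly opposite directions. With these two points as anchors, the part of the arc leading to the buried side can be enlarged, and the part leading away from it shrunk, so that the side slides parallel to itself. The length changes linearly, and the area turns out to change convexly. Sliding one way or the other therefore does no harm, and can be continued until some side disappears. Repetition leads to an arc lying on the surface of its hull.

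This argument occupies section 2. Section 3 assembles the known tools which deal with arcs on the surface. The nearly straight limit, and equation (1.3), are the subject of section 4.

## 2. Buried sides, sliding, and a proof of the inequality

We use three standard properties of the surface area $A(K)$ of a compact convex set $K$ (Schneider 2014). It is continuous in the Hausdorff metric, and it is monotone under inclusion. Also, sweeping $K$ through a distance $\varepsilon$ in a direction $\mathbf x$ increases the area by $\varepsilon$ times the perimeter of the projection of $K$ along $\mathbf x$. (The perimeter of a line segment is twice its length.)

The numbers $L,d,R,\phi$ are now fixed, and satisfy the condition in (1.2); in particular $\phi<\pi/4$. All arcs in this section and the next have the same two ends, a distance $d$ apart. For an arc of any length $\ell$, with hull $K$, put
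$$
G=A(K)-2R\ell,\qquad C=R^2(\phi+\sin\phi\cos\phi). \tag{2.1}
$$
If $\ell\le L$ and $G\le-2C$, then $A(K)\le 2RL-2C$, which is the bound in (1.2). Polygons inscribed in an arc of length $L$ have length at most $L$, and under refinement their hulls converge to its hull. It is therefore sufficient to prove $G\le-2C$ for polygonal arcs of length at most $L$.

A polygonal arc has *vertices* $\mathbf r_0,\dots,\mathbf r_N$ and *sides* $\mathbf r_i-\mathbf r_{i-1}=\ell_i\mathbf t_i$, with $\ell_i>0$ and $|\mathbf t_i|=1$. The words *corner*, *edge* and *face* are reserved for its hull. The arc will be called *acute* if
$$
\mathbf t_i\cdot\mathbf t_j\ge0\qquad\text{for all } i,j. \tag{2.2}
$$
A *forward chord* is a vector from a point of the arc to a later point. It is a non-negative combination of the $\mathbf t_i$, so any two forward chords of an acute arc have non-negative scalar product. Moreover no forward chord vanishes, so an acute arc has no self-intersections. We will prove that
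$$
G\le-2C\qquad\text{for every acute polygonal arc, whatever its length.} \tag{2.3}
$$

To see that this is enough, fix $N$ and maximize $G$ over all lists $\mathbf r_0,\dots,\mathbf r_N$ with the given ends and total length at most $L$, allowing repeated points. The maximum exists by compactness. Discard any sides of zero length from a maximizing arc, and suppose that $\mathbf t_i\ne\mathbf t_j$ with $i<j$. Translate the vertices $\mathbf r_i,\dots,\mathbf r_{j-1}$ by $\varepsilon\mathbf x$, where $\varepsilon>0$ is small and $\mathbf x$ is the unit vector along $\mathbf t_j-\mathbf t_i$. The length falls by $\varepsilon|\mathbf t_j-\mathbf t_i|+O(\varepsilon^2)$, so the new arc is admissible.

The old hull is contained in the set obtained by sweeping the new hull through $-\varepsilon\mathbf x$. Any projection of the new hull is the hull of a closed plane curve of length at most $L+d$ (the projected arc and its chord), and so has perimeter at most $L+d$. Hence the area falls by at most $\varepsilon(L+d)$. Since $G$ cannot increase,
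$$
|\mathbf t_j-\mathbf t_i|\le\frac{L+d}{2R}=\phi+\sin\phi\le\sqrt2 . \tag{2.4}
$$
The maximizing arc is thus acute, and (1.2) follows from (2.3).

The proof of (2.3) is by induction on the number of sides. If no point of the arc is interior to $K$, the inequality is proved directly in section 3. This covers all flat hulls, and in particular $N\le2$. If an intermediate vertex $\mathbf r_k$, with $0<k<N$, lies in the hull of the other vertices, we replace its two sides by the forward chord $\mathbf r_{k+1}-\mathbf r_{k-1}$. The arc remains acute, the hull is unchanged and the length does not increase, so the inductive hypothesis applies.

We may therefore assume that no intermediate vertex lies in the hull of the others, that $K$ is three-dimensional, and that some side meets the interior of $K$. Let this buried side run from $\mathbf a$ to $\mathbf b$, in the direction $\mathbf t$.

Project along $\mathbf t$, taking the image of the buried side as origin. Let $\mathcal C_-$ be the convex cone generated by the projections of the vertices before $\mathbf a$, and $\mathcal C_+$ the cone generated by those after $\mathbf b$. (A cone with no generators is $\{\mathbf 0\}$.) No convex combination $\mathbf r$ of the vertices after $\mathbf b$ can project to the origin. Such a point would lie on the line of the buried side, with $(\mathbf r-\mathbf b)\cdot\mathbf t\ge0$ by acuteness. Then $\mathbf b$ would lie on the segment from $\mathbf a$ to $\mathbf r$, and hence in the hull of the other vertices. The same reasoning applies to the vertices before $\mathbf a$. Each cone is therefore $\{\mathbf 0\}$, a ray, or a sector of angle less than $\pi$.

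On the other hand, the origin is interior to the projection of $K$, so $\mathcal C_-+\mathcal C_+$ is the whole plane. Neither cone can then be $\{\mathbf 0\}$. Take a non-zero $\mathbf c\in\mathcal C_+$ and write $-\mathbf c=\mathbf c_-+\mathbf c_+$, with $\mathbf c_\pm\in\mathcal C_\pm$. The vector $\mathbf c+\mathbf c_+$ is non-zero, because $\mathcal C_+$ contains no line, and it equals $-\mathbf c_-$. So the two cones contain a pair of opposite rays.

The part of the arc from the vertex following $\mathbf b$ to the end projects to a path in $\mathcal C_+$ which avoids the origin and visits every generator. By continuity it meets every ray of $\mathcal C_+$, and similarly for $\mathcal C_-$. Consequently the arc contains a point $\mathbf a_*$, at or before the vertex preceding $\mathbf a$, and a point $\mathbf b_*$, at or after the vertex following $\mathbf b$, whose projections are non-zero and oppositely directed. Equivalently, there are $\alpha,\beta>0$ such that
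$$
\alpha(\mathbf a-\mathbf a_*)-\beta(\mathbf b_*-\mathbf b)\quad\text{is a multiple of }\mathbf t. \tag{2.5}
$$

The *sliding* deformation moves each vertex $\mathbf p$ to $\mathbf p(\tau)=\mathbf p+\tau\mathbf v(\mathbf p)$, where
$$
\mathbf v(\mathbf p)=
\begin{cases}
\alpha(\mathbf p-\mathbf a_*) & \text{on the part of the arc from } \mathbf a_* \text{ to } \mathbf a,\\
\beta(\mathbf b_*-\mathbf p) & \text{on the part from } \mathbf b \text{ to } \mathbf b_*,\\
\mathbf 0 & \text{before } \mathbf a_* \text{ and after } \mathbf b_*.
\end{cases} \tag{2.6}
$$
The first part is dilated about $\mathbf a_*$ by the factor $1+\alpha\tau$, and the second about $\mathbf b_*$ by $1-\beta\tau$. The ends of the arc stay fixed. By (2.5), the vector $\mathbf b(\tau)-\mathbf a(\tau)$ is $\mathbf t$ times an affine function of $\tau$.

Let $[\tau_-,\tau_+]$ be the interval on which this function and both dilation factors are non-negative. It is bounded, with $\tau_-<0<\tau_+$. Inside it, every side keeps its direction and has positive length, so the arc stays acute and the hull stays three-dimensional. At each end of the interval at least one whole side has vanished, leaving an acute arc with fewer sides. The total length is an affine function of $\tau$ throughout.

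The main point is that the hull area $A(\tau)$ is convex on $[\tau_-,\tau_+]$. The use of such convexity to push a configuration to an extreme goes back to Rogers & Shephard (1958). In their motions all velocities are parallel, which is not so in (2.6), and the convexity here comes instead from acuteness.

We show that, near any interior value of $\tau$, the function $A$ lies above a convex quadratic which touches it at that value. In terms of the current positions, the velocities always have the form (2.6) with positive coefficients, so it suffices to treat $\tau=0$. For each face $F$ of $K$, let $\mathbf n_F$ be the outward unit normal, and orient $\partial F$ anticlockwise as seen from outside. Every corner of $K$ is a vertex of the arc, so we can define the quadratic
$$
Q(\tau)=\frac12\sum_F\ \sum_{\mathbf p\to\mathbf q\text{ in }\partial F}\mathbf n_F\cdot\big(\mathbf p(\tau)\times\mathbf q(\tau)\big), \tag{2.7}
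$$
in which the normals are held fixed. Clearly $Q(0)=A(0)$.

Let $K'$ be the hull of the displaced corners of $K$. Each edge of $K$ has a supporting plane missing all the other corners, and this property survives a small displacement. For small $\tau$, the displaced edges are therefore edges of $K'$. Radial projection from an interior point shows that they divide the surface of $K'$ into discs, one for each $F$. By Stokes's theorem, the vector area of the disc belonging to $F$ is $\frac12\sum\mathbf p(\tau)\times\mathbf q(\tau)$, summed around $\partial F$. The area of the disc is at least the component of this vector along $\mathbf n_F$. Since $K'$ is contained in the hull of the displaced arc,
$$
Q(\tau)\le A(K')\le A(\tau)\qquad\text{for small }|\tau|. \tag{2.8}
$$

It remains to find the sign of $Q''$. Each edge appears twice in (2.7), as $\mathbf p\to\mathbf q$ in one face $F$, and reversed in the adjoining face $F'$. Let $\mathbf e$ be the unit vector along $\mathbf q-\mathbf p$, and $\mathbf n$ the unit vector along $\mathbf n_F+\mathbf n_{F'}$. With our orientation, $\mathbf n_F-\mathbf n_{F'}$ is a positive multiple of $\mathbf n\times\mathbf e$. The contribution of the edge to $Q''$ is thus a positive multiple of
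$$
\begin{aligned}
T&=(\mathbf n\times\mathbf e)\cdot\big(\mathbf v(\mathbf p)\times\mathbf v(\mathbf q)\big)\\
&=\big(\mathbf n\cdot\mathbf v(\mathbf p)\big)\big(\mathbf e\cdot\mathbf v(\mathbf q)\big)-\big(\mathbf n\cdot\mathbf v(\mathbf q)\big)\big(\mathbf e\cdot\mathbf v(\mathbf p)\big).
\end{aligned} \tag{2.9}
$$
Exchanging $\mathbf p$ and $\mathbf q$ reverses $\mathbf e$ and leaves $T$ unchanged, so we may take $\mathbf p$ to be the earlier along the arc. Because $\mathbf n$ is the outward normal of a supporting plane through the edge, the two anchors have non-negative depths below this plane:
$$
\begin{aligned}
h_a&=\mathbf n\cdot(\mathbf p-\mathbf a_*)=\mathbf n\cdot(\mathbf q-\mathbf a_*)\ge0,\\
h_b&=\mathbf n\cdot(\mathbf p-\mathbf b_*)=\mathbf n\cdot(\mathbf q-\mathbf b_*)\ge0 .
\end{aligned} \tag{2.10}
$$
If either end of the edge is stationary, then $T=0$. Otherwise, substitution of (2.6) gives
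$$
T=
\begin{cases}
\alpha^2h_a\,|\mathbf q-\mathbf p| & \text{both ends on the first part,}\\
\beta^2h_b\,|\mathbf q-\mathbf p| & \text{both on the second,}\\
\alpha\beta\,\big[\,h_a\,\mathbf e\cdot(\mathbf b_*-\mathbf q)+h_b\,\mathbf e\cdot(\mathbf p-\mathbf a_*)\big] & \text{one on each.}
\end{cases} \tag{2.11}
$$
In the last case $\mathbf p-\mathbf a_*$, $\mathbf q-\mathbf p$ and $\mathbf b_*-\mathbf q$ are all forward chords, so both scalar products are non-negative. Hence $T\ge0$ for every edge, and $Q''\ge0$.

By (2.8), the continuous function $A(\tau)$ therefore has a local supporting line at every interior point of $[\tau_-,\tau_+]$. Such a function is convex. (Otherwise, subtracting a suitable affine function would give a function vanishing at the ends of a subinterval and having a positive maximum inside it. At the leftmost maximum point there could be no local supporting line.)

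Since the length is affine in $\tau$, the function $G$ is also convex, and
$$
G(0)\le\max\{G(\tau_-),G(\tau_+)\}\le-2C, \tag{2.12}
$$
the last step being the inductive hypothesis. Together with the next section, this proves (2.3), and hence (1.2).

## 3. Formalism for arcs on the surface of their hulls

We now establish (2.3) for an acute polygonal arc with no point interior to its hull. The ingredients are known: the cutting argument mentioned in the introduction, the majorization theorem of Reshetnyak (1968), and the proof of the plane isoperimetric inequality due to Schmidt (1939). It is convenient to note that
$$
C=\int_{-d/2}^{d/2}\mathrm dx\,\sqrt{R^2-x^2}. \tag{3.1}
$$
In particular $C\le Rd\le R\ell$, which settles the case when $K$ is a line segment.

Otherwise the surface of $K$ is a topological sphere, intrinsically flat except at the corners. (A flat $K$ is regarded as two polygons glued along their boundaries, with the arc drawn on one of them.) The arc is simple, lies on this surface and passes through every corner. Cutting along it produces a disc $\mathcal D$ of area $A$, whose boundary consists of two copies of the arc.

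The disc is made of finitely many Euclidean triangles, and the total angle at each interior point is $2\pi$. By the link condition and simple connectedness, it is a CAT(0) space in its intrinsic metric (Bridson & Haefliger 1999, chapter II.5).

Reshetnyak's theorem states that, for any closed rectifiable curve in a CAT(0) space, there is a convex plane region $\mathcal E$ and a distance non-increasing map from $\mathcal E$ into the space which carries $\partial\mathcal E$ onto the curve, preserving arclength. Apply this to $\partial\mathcal D$. The map restricts to a homeomorphism of the boundaries, so it is onto $\mathcal D$. Thus $\mathcal E$ has perimeter $2\ell$ and area at least $A$.

The two points of $\partial\mathcal E$ corresponding to the ends of the arc divide $\partial\mathcal E$ into two arcs of length $\ell$. Their separation $d'$ is at least $d$, since neither of the maps $\mathcal E\to\mathcal D\to\mathbb R^3$ increases distances.

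Suppose first that $\ell\le2R$. The chord joining the two points cuts $\mathcal E$ into two pieces. Place either piece, of area $S$, in the half-plane $y\ge0$, with the ends of the chord at $(\pm d'/2,0)$. Traverse its curved boundary from right to left, with a dot denoting differentiation by arclength $s$. The distances from any point of this boundary to the two ends sum to at most $\ell$, so $|x|\le\ell/2\le R$. By Green's theorem and the Cauchy–Schwarz inequality,
$$
S+\int_{-d'/2}^{d'/2}\mathrm dx\,\sqrt{R^2-x^2}
=\int_0^\ell\mathrm ds\,\Big(x\dot y-\sqrt{R^2-x^2}\,\dot x\Big)\le R\ell. \tag{3.2}
$$
By (3.1), $S\le R\ell-C$. Adding the two pieces gives $A\le2R\ell-2C$, as required.

For longer arcs, acuteness provides an upper bound on $\ell$. The symmetric $3\times3$ matrix $M=\sum_i\ell_i\,\mathbf t_i\mathbf t_i^{\mathsf T}$ has trace $\ell$, and $0\le\mathbf t_i\cdot\mathbf t_j\le1$, so
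$$
d^2=\sum_{i,j}\ell_i\ell_j\,\mathbf t_i\cdot\mathbf t_j\ge\sum_{i,j}\ell_i\ell_j\,(\mathbf t_i\cdot\mathbf t_j)^2=\operatorname{tr}M^2\ge\frac{\ell^2}{3}. \tag{3.3}
$$
Since $\phi<\pi/4$, we have $\ell\le\sqrt3\,d<\sqrt6\,R<\pi R$. The ordinary isoperimetric inequality for $\mathcal E$ gives $A\le\ell^2/\pi$, and $\ell^2/\pi-2R\ell$ is decreasing for $\ell\le\pi R$. So, when $\ell>2R$,
$$
G\le\frac{\ell^2}{\pi}-2R\ell\le-\Big(4-\frac4\pi\Big)R^2<-\Big(\frac\pi2+1\Big)R^2<-2C. \tag{3.4}
$$
The last inequality holds because $\phi+\sin\phi\cos\phi$ increases with $\phi$, and equals $\pi/4+1/2$ at $\phi=\pi/4$. This completes the proof of (1.2).

## 4. The nearly straight limit and random walks

In this section we derive the limiting form of (1.2) for arcs close to a straight line, and deduce (1.3). Write points of space as $(x,\mathbf w)$ with $\mathbf w\in\mathbb R^2$, and split unit normals correspondingly as $(n_x,\mathbf n_\perp)$. For a compact convex set $K$, let $P(x)$ be the perimeter of its slice at $x$, and put
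$$
J(K)=\int_{\partial K}\mathrm dA\,|\mathbf n_\perp|=\int\mathrm dx\,P(x). \tag{4.1}
$$
The two expressions agree by the coarea formula, with both sides of a flat set counted as before. The first shows that $J\le A$. It also shows that $J$ is continuous in the Hausdorff metric, by the weak continuity of surface area measures (Schneider 2014).

Let $K_{\mathbf w}$ be the hull of the graph of an absolutely continuous function $\mathbf w:[0,1]\to\mathbb R^2$, and let a dot now denote $\mathrm d/\mathrm dx$. We claim that
$$
J(K_{\mathbf w})\le\sqrt{E/3},\qquad\text{where}\quad E=\int_0^1\mathrm dx\,|\dot{\mathbf w}|^2 . \tag{4.2}
$$
This is sharp. For a unit vector $\mathbf u$, the plane parabola $\mathbf w=\sqrt3\,x(1-x)\,\mathbf u$ has $E=1$ and $J=1/\sqrt3$.

Subtracting from $\mathbf w$ the affine function with the same end values merely translates each slice, and does not increase $E$. So we may suppose that $\mathbf w(0)=\mathbf w(1)=\mathbf 0$ and $0<E<\infty$. The arc $(x,\varepsilon\mathbf w(x))$ has chord $d=1$ and length $L\le1+\varepsilon^2E/2$, so (1.2) applies to it for small $\varepsilon>0$. From (1.1), $L=1+\phi^2/6+O(\phi^4)$, and the bound in (1.2) is $\phi/3+O(\phi^3)$. Hence
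$$
\varepsilon J(K_{\mathbf w})=J(K_{\varepsilon\mathbf w})\le A(K_{\varepsilon\mathbf w})\le\varepsilon\sqrt{E/3}+o(\varepsilon), \tag{4.3}
$$
and (4.2) follows as $\varepsilon\to0$.

Now consider the random walk, starting at the origin, with the $x$-axis along $\boldsymbol\mu$. Let $\Sigma$ be the $2\times2$ covariance matrix of the transverse part of a step; its greatest eigenvalue is $\sigma^2$. Interpolate the first $m$ steps linearly over the time interval $[0,1]$, and divide the longitudinal and transverse coordinates respectively by
$$
\xi_m=m|\boldsymbol\mu|,\qquad \eta_m=\sqrt{2m\log\log m}. \tag{4.4}
$$

The behaviour of these rescaled paths is given by the strong law of large numbers and the functional law of Strassen (1964), in the combination used by Cygan *et al.* (2024). Almost surely, the paths form a relatively compact sequence in the uniform norm, whose limit points are exactly the graphs
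$$
x\mapsto\big(x,\Sigma^{1/2}\mathbf f(x)\big),\qquad \mathbf f(0)=\mathbf 0,\qquad\int_0^1\mathrm dx\,|\dot{\mathbf f}|^2\le1, \tag{4.5}
$$
with $\mathbf f$ absolutely continuous.

Every graph in (4.5) has $E\le\sigma^2$, so by (4.2) its hull has $J\le\sigma/\sqrt3$. Equality holds when $\mathbf f$ is the parabola above, with $\mathbf u$ an eigenvector of $\Sigma$ for $\sigma^2$. Let $H_m$ be the hull of the $m$th rescaled path. Uniform convergence of paths implies Hausdorff convergence of their hulls, and so, almost surely,
$$
\limsup_{m\to\infty}J(H_m)=\sigma/\sqrt3 . \tag{4.6}
$$

Undoing the rescaling expresses the area of the original hull as
$$
\frac{A_m}{\xi_m\eta_m}=\int_{\partial H_m}\mathrm dA\,\sqrt{|\mathbf n_\perp|^2+(\eta_m/\xi_m)^2\,n_x^2}\,. \tag{4.7}
$$
The right-hand side differs from $J(H_m)$ by at most $(\eta_m/\xi_m)A(H_m)$. This tends to zero, because $\eta_m/\xi_m\to0$ and the hulls $H_m$ are almost surely uniformly bounded. Since $\xi_m\eta_m=\sqrt2\,|\boldsymbol\mu|\sqrt{m^3\log\log m}$, equations (4.6) and (4.7) give (1.3). The constant is the same as for a walk confined to the plane of the drift and the direction of greatest transverse variance: the second transverse direction contributes nothing to it.
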